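\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\sgn}{{\operatorname{sgn}}}
\let\vhi=\varphi
\let\eps=\varepsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title{The orders of zeros of $S$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $S$-character of a finite group is a non-negative virtual character with
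mean value one. Serre asked whether every non-trivial $S$-character has a zero
of prime power order, and Breuer, Joswig and Malle found counterexamples by
computer. We prove that one cannot even bound the number of primes that are
needed: for every $k$, all large symmetric groups have an $S$-character whose
support consists precisely of the elements whose order has at most $k$ odd
prime divisors. On the other hand, such a bound does exist in every proper class
of finite groups closed under subgroups and quotients, and Serre's question has
a positive answer for solvable groups. Our results settle the three questions
left open by Breuer, Joswig and Malle.
\end{abstract}

\keywords{$S$-characters, zeros of characters, solvable groups, symmetric
functions, lattice points}
\subjclass[2020]{20C15, 20C30, 20D10, 05E05}

\maketitle

\section{Introduction}   \label{sec:intro}

Following Zhmud' \cite{Zh}, a virtual character $\psi$ of a finite group $G$ is
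called an \emph{$S$-character} if
\begin{enumerate}
\item $[\psi,1_G]=1$, and
\item $\psi(g)$ is real and non-negative for every $g\in G$.
\end{enumerate}
It is \emph{ordinary} if it is a character, and \emph{non-trivial} if
$\psi\ne1_G$. Zhmud' proved that a non-trivial $S$-character always has a zero.
Applied to transitive permutation characters this gives Jordan's theorem on
derangements, and applied to $\chi\overline\chi$ with $\chi\in\Irr(G)$ it gives
Burnside's theorem on zeros of irreducible characters.

In both of these cases there is even a zero of prime power order, by the
theorems of Fein, Kantor and Schacher \cite{FKS} and of Malle, Navarro and
Olsson \cite{MNO}. Their proofs rest on the classification of finite simple
groups. Serre \cite{Se} asked whether the same is true for all $S$-characters.
Breuer, Joswig and Malle \cite{BJM} showed by a computer search that it is not,
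listing 36 groups with counterexamples, beginning with $\fA_8$. They also proved
that \emph{ordinary} $S$-characters of solvable groups yield no counterexample,
and asked whether solvable groups yield any at all.

This leaves open how much of the two theorems survives for $S$-characters.
Write $\omega(g)$ for the number of distinct primes dividing the order of $g$,
and let $z(G)$ be the least $k\ge0$ such that every non-trivial $S$-character
of $G$ has a zero $g$ with $\omega(g)\le k$. Serre's question was whether
$z(G)\le1$; here the identity counts as an element of prime power order. The
examples in \cite{BJM} show that $z(G)\ge2$ is possible. We prove that there is
no universal bound.

\begin{thm}   \label{thm:main}
  Let $n$ be sufficiently large and put
  $\kappa(n)=\log\log n/(12\log\log\log n)$.
  \begin{enumerate}[\rm(a)]
  \item For each integer $k$ with $1\le k\le\kappa(n)$, the symmetric group
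    $\fS_n$ has an $S$-character $\psi$ such that $\psi(g)\ne0$ if and only if
    the order of $g$ has at most $k$ odd prime divisors. The restriction of
    $\psi$ to $\fA_n$ is a non-trivial ordinary $S$-character.
  \item Every finite group $G$ with a composition factor $\fA_n$ satisfies
    $z(G)>\kappa(n)$.
  \end{enumerate}
\end{thm}

In the opposite direction we have two general bounds. Let $c(G)$ denote the
largest length $c$ of a chain $G=C_0>C_1>\dots>C_c$ of centralisers of subsets
of~$G$.

\begin{thm}   \label{thm:upper}
  Let $G\ne1$ be a finite group.
  \begin{enumerate}[\rm(a)]
  \item We have $z(G)\le\max z(S)$, where $S$ runs over the composition factors
    of $G$. In particular, if $G$ is solvable then all of its non-trivial
    $S$-characters have a zero of prime power order.
  \item We have $z(G)\le c(G)+1$. In particular, $z(G)\le N^2$ if $G$ embeds
    into $\GL_N(K)$ for some field $K$.
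  \end{enumerate}
\end{thm}

Together these results show that, among classes of groups closed under taking
sections, large alternating groups are the only obstruction to a bound.

\begin{thm}   \label{thm:class}
  Let $\cC$ be a class of finite groups closed under subgroups and homomorphic
  images. Then $z$ is bounded on $\cC$ if and only if $\cC$ is not the class of
  all finite groups.
\end{thm}

The classification is used only for Theorem~\ref{thm:class}, and no proof
depends on a computer. Theorem~\ref{thm:upper}(a) answers the second of the
three questions in \cite[\S5]{BJM}. The other two, on non-rational examples and
on trivial projections, are answered in Examples~\ref{ex:irr}
and~\ref{ex:proj}.
\medskip

In Section~\ref{sec:poly} we view virtual characters of $\fS_n$ as lattice
points in a polynomial ring and develop a rounding procedure that preserves
positivity. Section~\ref{sec:solv} contains the proof of
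Theorem~\ref{thm:upper}, and can be read independently. We deduce
Theorems~\ref{thm:main} and~\ref{thm:class} in Section~\ref{sec:res}.

\section{Characters as lattice points in a polynomial ring}   \label{sec:poly}

As in \cite{BJM}, we look for lattice points in a simplex. Instead of
enumerating them, we choose a lattice basis that makes it possible to round a
suitable real point without leaving the simplex. Rounding with respect to monic
integral polynomials of small norm is an idea going back to Fekete, see
\cite{Fe}.

\subsection{Small generators}
Let $\Lambda=\ZZ[h_1,h_2,\ldots]$ be the ring of symmetric functions and let
$p_1,p_2,\ldots$ be the power sums. The characteristic map identifies the
virtual characters of $\fS_n$ with the homogeneous part $\Lambda_n$ of
degree~$n$, see \cite[I.7]{Mac}. For $f\in\Lambda\otimes\RR$ let $\|f\|$ be the
sum of the absolute values of the coefficients of $f$ as a polynomial in the
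$p_d$. Then $\|fg\|\le\|f\|\,\|g\|$.

The following generators are built from the operators $\delta_\ell$ of the
theory of Witt vectors \cite{Jo}; compare also \cite{Re}. Put $c_0=3\exp(6)$.

\begin{lem}   \label{lem:gen}
  There are $b_d\in\Lambda_d$, for $d\ge2$, with the following properties.
  \begin{enumerate}[\rm(a)]
  \item $b_d-p_d/d$ is a polynomial in the $p_e$ with $e\mid d$ and $e<d$.
  \item $\Lambda=\ZZ[p_1,b_2,b_3,\ldots]$.
  \item $b_2=(p_2-p_1^2)/2$, and $\|b_d\|\le\min\{3/4,\,c_0/d\}$ for $d\ge3$.
  \end{enumerate}
\end{lem}

\begin{proof}
For a prime $\ell$ let $F_\ell$ be the endomorphism of $\Lambda$ raising each
variable to its $\ell$th power. It sends $p_e$ to $p_{\ell e}$, so it preserves
the norm, and $\delta_\ell(f):=(F_\ell(f)-f^\ell)/\ell$ lies in $\Lambda$ for all
$f\in\Lambda$. Put $b_\ell=\delta_\ell(p_1)$ for $\ell$ prime, and
\[
  b_4=\delta_2(b_2)+b_2^2=\tfrac18\,(2p_4-p_2^2-2p_2p_1^2+p_1^4).
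\]
For composite $d\ge6$ write $d=\ell e$ with $\ell$ the least prime divisor
of~$d$, so that $e\ge3$, and put $b_d=\delta_\ell(b_e)$. Then (a) holds by
induction. Since $h_d-p_d/d$ is a polynomial in $p_1,\ldots,p_{d-1}$, we get
\[
  b_d-h_d\in\Lambda\cap\QQ[h_1,\ldots,h_{d-1}]=\ZZ[h_1,\ldots,h_{d-1}],
\]
which gives (b).

Write $r_d=\|b_d\|$. If $d$ is $4$ or an odd prime, then $r_d\le3/4$ and
$dr_d\le3$. If $d=\ell e$ is as above and $r_e\le3/4$, then
$r_d\le(r_e+r_e^\ell)/\ell$, whence
\[
  r_d\le\tfrac78\,r_e\qquad\text{and}\qquad dr_d\le er_e(1+r_e).
\]
So for all $d\ge3$ we have $r_d\le3/4$ and
$dr_d\le3\prod_{i\ge0}\bigl(1+\frac34(\frac78)^i\bigr)\le c_0$.
\end{proof}

From now on we set $p_1=1$. This does not change the norm of a homogeneous
element. We thus work in the ring
\[
  R=\RR[p_2,p_3,\ldots]=\RR[b_2,b_3,\ldots],\qquad \deg p_d=d.
\]
All partitions $J$ will have parts at least~$2$; the empty partition is allowed.
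We write $|J|$ for the sum and $\#J$ for the number of the parts, and
$p_J$, $b_J$ for the corresponding monomials.

For $|J|\le n$ let $C_J$ be the class of those elements of $\fS_n$ whose
non-trivial cycle lengths are the parts of $J$. A real class function $\psi$ of
$\fS_n$ then corresponds to the polynomial
\[
  f=\sum_{|J|\le n}f_J\,p_J,\qquad f_J=\frac{|C_J|}{n!}\,\psi(C_J).
\]
By Lemma~\ref{lem:gen}(b), the virtual characters correspond to the integral
linear combinations of the $b_J$ with $|J|\le n$. Moreover
\begin{equation}   \label{eq:eps}
  [\psi,1]=\eps_+(f)\qquad\text{and}\qquad[\psi,\sgn]=\eps_-(f),
\end{equation}
where $\eps_\pm\colon R\to\RR$ are the algebra homomorphisms given by
$\eps_+(p_d)=1$ and $\eps_-(p_d)=(-1)^{d-1}$. Note that
$|\eps_\pm(f)|\le\|f\|$.

The generator $b_2$ has norm~$1$, which is too large for our purposes. We
therefore put
\[
  y_2=b_2(1+b_2)=\frac{p_2^2-1}4,\qquad y_d=b_d\quad(d\ge3),\qquad
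  u_\pm=\frac{1\pm p_2}2,
\]
so that $u_+=1+b_2$ and $u_-=-b_2$. Now
\begin{equation}   \label{eq:norm}
  \|y_d\|\le\min\{3/4,\,c_0/d\}\qquad\text{for all $d\ge2$}.
\end{equation}
By \eqref{eq:eps} the numbers $\eps_\pm(y_d)$ are integers, so by
\eqref{eq:norm} they are zero.

The ring $R$ is free over the polynomial ring $\RR[y_2,y_3,\ldots]$, with basis
$u_+,u_-$. Hence the products $y_Ju_\pm$ form a basis of $R$. If $\fm$ is the
ideal of $R$ generated by the $y_d$, then $\fm^j$ is spanned by the $y_Ju_\pm$
with $\#J\ge j$. As $\eps_\pm(u_\pm)=1$ and $\eps_\mp(u_\pm)=0$, we have
\begin{equation}   \label{eq:mod}
  f\equiv\eps_+(f)u_++\eps_-(f)u_-\pmod\fm\qquad\text{for all $f\in R$}.
\end{equation}

\subsection{Rounding to lattice points}
For the rest of this section $n$ is sufficiently large, and
\[
  \la=\log\log n,\qquad\eta=(\log n)^{-1/2},\qquad
  1\le k\le\kappa(n)=\frac{\la}{12\log\la}.
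\]
All estimates are uniform in $k$. We call $J$ \emph{admissible} if $|J|\le n$
and at most $k$ odd primes divide the product of its parts. A non-empty
admissible partition is \emph{small} if it has at most $\log n$ parts, each of
them at most $n^{1-\eta}$, and \emph{large} otherwise. Put
$w(J)=\prod_{d\in J}\|y_d\|$, the product being taken with multiplicities. Thus
$\|y_J\|\le w(J)$.

\begin{lem}   \label{lem:weight}
  We have
  \[
    \sum_{J\text{ admissible}}w(J)\le(\log n)^{1/4}\qquad\text{and}\qquad
    \sum_{J\text{ large}}w(J)=O\bigl((\log n)^{-1/12}\bigr).
  \]
\end{lem}

\begin{proof}
Put $\rho_d=\frac87\|y_d\|\le\min\{6/7,\,2c_0/d\}$, and let $W$ be the sum of
$\prod_{d\in J}\rho_d$ over all admissible $J$. We first show that
$W\le\la^{3k}$. This gives the first assertion, since
$\la^{3k}\le(\log n)^{1/4}$.

Fix a set $\pi$ of $j\le k$ odd primes, and let $N_\pi$ be the set of integers
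$d\ge2$ all of whose prime divisors lie in $\pi\cup\{2\}$. Then
\[
  1+\sum_{d\in N_\pi}\frac1d\le\prod_{i=2}^{j+2}\frac i{i-1}=j+2\le3k.
\]
So for $m\in N_\pi\cup\{1\}$, the sum of $\rho_d$ over the multiples
$d\in N_\pi$ of $m$ is at most $6c_0k/m$. In particular, the sum of
$\prod_{d\in J}\rho_d$ over all partitions $J$ with parts in $N_\pi$ is
\[
  \prod_{d\in N_\pi}(1-\rho_d)^{-1}\le\exp\Bigl(7\sum_{d\in N_\pi}\rho_d\Bigr)
  \le\exp(42c_0k).
\]

Now suppose in addition that every prime in $\pi$ divides some part of~$J$, and
assign to each of them such a part. This determines one of at most $j^j$ set
partitions of $\pi$, and for each block a distinguished part of $J$ divisible by
the primes in that block. Summing separately over the distinguished parts and
the other parts, we see that these $J$ contribute at most
\[
  j^j\,(6c_0k)^j\,\exp(42c_0k)\prod_{\ell\in\pi}\frac1\ell.
\]
By Mertens' theorem, the sum of $\prod_{\ell\in\pi}1/\ell$ over all sets $\pi$
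of $j$ primes up to $n$ is at most $(2\la)^j/j!$. As $j^j/j!\le\exp(j)$, we
obtain $W\le(Ck\la)^k$ with an absolute constant~$C$. Hence $W\le\la^{3k}$ for
large $n$.

The admissible $J$ with more than $\log n$ parts have total weight at most
$(7/8)^{\log n}W$, which is negligible. Every other large $J$ has a part $d$
with $n^{1-\eta}<d\le n$, and $d$ has at most $k+1$ prime divisors. Removing
this part leaves an admissible partition. So these $J$ have total weight at most
$c_0W\sum1/d$, the sum being over all such~$d$.

By the inequality of Hardy and Ramanujan \cite{HR}, there are absolute constants
$C_1,C_2$ such that, for $x\ge2$ and $j\ge1$, at most
\[
  C_1\,\frac{x}{\log x}\,\frac{(\log\log x+C_2)^{j-1}}{(j-1)!}
\]
integers up to $x$ have exactly $j$ distinct prime divisors. So each of the
$O(\eta\log n)$ dyadic intervals between $n^{1-\eta}$ and $n$ contributes
$O((2\la)^k/\log n)$ to $\sum1/d$. The total weight in question is therefore
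\[
  O\bigl(\eta(2\la)^kW\bigr)=O(\eta\la^{5k})=O\bigl((\log n)^{-1/2+5/12}\bigr).
  \qedhere
\]
\end{proof}

Let $X$ be the real span of the $p_J$ with $J$ admissible. It corresponds to the
class functions supported on the elements whose order has at most $k$ odd prime
divisors. By Lemma~\ref{lem:gen}(a) the $b_J$ with $J$ admissible lie in $X$.
Being linearly independent, they form a basis of $X$. Let $L$ be their
$\ZZ$-span, so that the elements of $L$ correspond to virtual characters.

For small $J$ the degree of $y_J$ is at most
\[
  D:=2n^{1-\eta}\log n,
\]
which is far less than $n$. The polynomials $y_2^a$ and $y_2^ab_2$ are monic in
$b_2$, of degrees $2a$ and $2a+1$ in that variable. It follows that $L$ has a
$\ZZ$-basis $\cB$ consisting of
\begin{itemize}
\item $u_+$ and $u_-$,
\item $y_Ju_+$ and $y_Ju_-$ for $J$ small, and
\item those $y_J$ and $y_Jb_2$, for $J$ large, which have degree at most $n$.
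\end{itemize}
For $J$ small or empty, the coordinate of $f\in X$ at $y_Ju_\pm$ with respect to
$\cB$ is the same as with respect to the basis of $R$ described above.

By Lemma~\ref{lem:weight}, rounding the coordinates that belong to large
partitions changes a vector very little. This is not true for the small
partitions. We get around that by using the unoccupied degrees between $D$
and~$n$, that is, permutations with many cycles of the same length.

\begin{lem}   \label{lem:damp}
  Let $J$ be small and $\sigma\in\{+,-\}$. Then there is $s_{J,\sigma}\in X$
  with
  \[
    s_{J,\sigma}\equiv y_Ju_\sigma\pmod{\fm^{\#J+1}}\qquad\text{and}\qquad
    \|s_{J,\sigma}\|\le w(J)/\log n.
  \]
\end{lem}

\begin{proof}
Let $E$ be the set of integers $e\ge2$ dividing some part of $J$. Then $y_J$ is
a polynomial in the $p_e$ with $e\in E$. The elements of $E$ are composed of at
most $k+1$ primes, so $|E|\le\nu:=(1+\log_2n)^{k+1}$. Put $M=n/(2\nu)$. Since
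$\log\nu=O(\la^2)$, whereas $n^\eta=\exp(\sqrt{\log n})$, we have
\begin{equation}   \label{eq:DM}
  4D/M=16\,\nu\,n^{-\eta}\log n\le1/\log n.
\end{equation}
For $e\in E$ put $x_e=\eps_\sigma(p_e)\,p_e$ and $N_e=\lfloor M/e\rfloor$, so
that $N_e\ge M/(2e)$. Define
\[
  Q_e=\frac{1+x_e+\dots+x_e^{N_e-1}}{N_e},\qquad
  P=u_\sigma\prod_{e\in E}Q_e,\qquad s_{J,\sigma}=y_JP.
\]
Then $s_{J,\sigma}$ has degree at most $D+2+\nu M\le n$, and it involves only
$p_2$ and the $p_e$ with $e\in E$. So it lies in $X$. We have
$\eps_\sigma(P)=1$ and $\eps_{-\sigma}(P)=0$. Thus $P\equiv u_\sigma$ modulo
$\fm$ by \eqref{eq:mod}, which gives the stated congruence.

All factors of $P$ have norm $1$, and $(x_e-1)Q_e=(x_e^{N_e}-1)/N_e$. Hence
$\|(x_e-1)P\|\le4e/M$. By telescoping, every monomial $x_K$ in the $x_e$
satisfies
\[
  \|(x_K-1)P\|\le4|K|/M.
\]
Write $y_J=\sum_Ka_Kx_K$, where $|K|\le D$. Then $\sum_K|a_K|=\|y_J\|$ and
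$\sum_Ka_K=\eps_\sigma(y_J)=0$. Therefore
\[
  \|s_{J,\sigma}\|=\Bigl\|\sum_Ka_K(x_K-1)P\Bigr\|\le\frac{4D}M\,\|y_J\|,
\]
and we conclude by \eqref{eq:DM}.
\end{proof}

\begin{prop}   \label{prop:round}
  Let $v\in X$ have non-negative coefficients $v_J$ and satisfy
  $\|v\|\le1/20$. Then there is $f\in L$ such that
  \[
    \eps_+(f)=1,\qquad\eps_-(f)=0,\qquad f_\emptyset\ge2/5,\qquad
    f_J\ge v_J\ \text{ for all $J$}.
  \]
\end{prop}

\begin{proof}
Let $\cB'=\cB\setminus\{u_+,u_-\}$. For $\beta\in\cB'$ put
$t_\beta=s_{J,\sigma}$ if $\beta=y_Ju_\sigma$ with $J$ small, and
$t_\beta=\beta$ otherwise. By Lemmas~\ref{lem:weight} and~\ref{lem:damp},
\[
  T:=\sum_{\beta\in\cB'}\|t_\beta\|
  \le2(\log n)^{-3/4}+O\bigl((\log n)^{-1/12}\bigr).
\]
So we may assume that $T\le1/40$.

Order $\cB'$ by listing first the elements with $J$ small, by increasing number
of parts, and then all the others. By Lemma~\ref{lem:damp}, the coordinate of
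$t_\beta$ with respect to $\cB$ is $1$ at $\beta$, and $0$ at all earlier
elements of $\cB'$. Let $|t_\beta|\in X$ be obtained from $t_\beta$ by replacing
the coefficient of each $p_K$ by its absolute value. Going through $\cB'$ in
the given order, we can then choose real numbers $\theta_\beta\in[0,1)$ such
that
\[
  g=v+\sum_{\beta\in\cB'}|t_\beta|+\sum_{\beta\in\cB'}\theta_\beta t_\beta
\]
has integral coordinates at all elements of $\cB'$. By construction
$g_J\ge v_J$ for all $J$, and $\|g\|\le1/20+2T\le1/10$.

By \eqref{eq:mod} the two remaining coordinates of $g$ are
$a_\pm=\eps_\pm(g)$, and $|a_\pm|\le1/10$. Put
\[
  f=g+(1-a_+)u_+-a_-u_-
   =g+\frac{1-a_+-a_-}2+\frac{1-a_++a_-}2\,p_2.
\]
This has coordinates $1$ and $0$ at $u_+$ and $u_-$, so it lies in $L$. The two
coefficients added to $g$ are both at least $2/5$, so $f$ is as required.
\end{proof}

\section{Characters of extensions and solvable groups}   \label{sec:solv}

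We need two standard facts about a virtual character $\vhi$ of a finite
group~$H$. First, let $N\unlhd H$. Averaging $\vhi$ over the cosets of $N$ gives
a virtual character of $H/N$ with the same mean value, called the
\emph{projection} of $\vhi$, see \cite[\S3]{BJM}. Secondly, let $\ell$ be a
prime and $h_{\ell'}$ the $\ell'$-part of $h\in H$. Then
$\vhi(h)\equiv\vhi(h_{\ell'})$ modulo any maximal ideal above $\ell$ of the ring
of algebraic integers, see \cite[Thm~8.20]{Is}. In particular,
\begin{equation}   \label{eq:cong}
  \vhi(h_{\ell'})=1\quad\Longrightarrow\quad\vhi(h)\ne0.
\end{equation}

A subset $Y\subseteq H$ will be called \emph{closed} if with each $y$ it
contains all generators of $\langle y\rangle$. The next lemma is the argument of
Burnside and Zhmud', see \cite[\S4.2]{Se}.

\begin{lem}   \label{lem:mean}
  Let $\vhi$ be a virtual character of $H$ whose values on the non-empty closed
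  subset $Y$ are real and positive. Then the mean value of $\vhi$ on $Y$ is at
  least~$1$, with equality only if $\vhi=1$ on $Y$.
\end{lem}

\begin{proof}
The product $\prod_{y\in Y}\vhi(y)$ is a positive algebraic integer fixed by all
Galois automorphisms, so it is at least~$1$. Now apply the inequality between
the arithmetic and the geometric mean.
\end{proof}

The first paragraph of the following proof adapts the treatment of ordinary
$S$-characters in \cite[\S3]{BJM}. The second one removes the need for that
hypothesis.

\begin{prop}   \label{prop:ext}
  If $N\unlhd G$, then $z(G)\le\max\{z(N),z(G/N)\}$.
\end{prop}

\begin{proof}
Let $k$ be the maximum, and let $\psi$ be an $S$-character of $G$ having no zero
$g$ with $\omega(g)\le k$. We must show that $\psi=1_G$. If $\pi$ is the set of
primes dividing the order of $gN$, then the $\pi$-part of $g$ lies in $gN$. So
the projection of $\psi$ to $G/N$ is an $S$-character having no zero $gN$ with
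$\omega(gN)\le k$, and hence it is trivial. That is, $\psi$ has mean value $1$
on each coset of~$N$. In particular $\psi|_N$ is an $S$-character of $N$, and by
the choice of $k$ it is trivial.

Let $Y_m$ be the union of the cosets of order $m$ in $G/N$; this is a closed
set. We show by induction on $m$ that $\psi=1$ on $Y_m$, the case $m=1$ having
just been settled. Let $m>1$ with $Y_m\ne\emptyset$, and let $\ell$ be a prime
dividing $m$. For $g\in Y_m$ the coset $g_{\ell'}N$ has order less than $m$, so
$\psi(g_{\ell'})=1$. By \eqref{eq:cong} it follows that $\psi$ has no zero on
$Y_m$. Since its mean value there is $1$, Lemma~\ref{lem:mean} gives $\psi=1$ on
$Y_m$.
\end{proof}

For the second bound we need a version for cosets of abelian groups.

\begin{lem}   \label{lem:coset}
  Let $H=\langle x\rangle\times A$, where $A$ is abelian of order prime to that
  of~$x$, and let $\Gamma$ be the set of generators of $\langle x\rangle$. Let
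  $\vhi$ be a virtual character of $H$ with non-negative real values. Assume
  that $\vhi(x'a)\ne0$ for all $x'\in\Gamma$ and all $a\in A$ with
  $\omega(a)\le1$. Then the mean value of $\vhi$ on $\Gamma A$ is at least $1$,
  with equality only if $\vhi=1$ on $\Gamma A$.
\end{lem}

\begin{proof}
We use induction on $|A|$. For $A=1$ this is Lemma~\ref{lem:mean}. Otherwise
write $A=P\times B$ with $P$ a non-trivial Sylow $\ell$-subgroup. The projection
$\vhi'$ of $\vhi$ to $H/B\cong\langle x\rangle\times P$ is positive on the
closed set $\Gamma P$. Its mean value there equals that of $\vhi$ on $\Gamma A$,
so the inequality follows from Lemma~\ref{lem:mean}.

If equality holds, then $\vhi'=1$ on $\Gamma P$, and in particular on $\Gamma$.
So $\vhi$ has mean value $1$ on $\Gamma B$, and by induction $\vhi=1$ on
$\Gamma B$. The $\ell'$-part of any element of $\Gamma A$ lies in $\Gamma B$.
Thus $\vhi$ has no zero on $\Gamma A$ by \eqref{eq:cong}, and
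Lemma~\ref{lem:mean} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part (a) follows from Proposition~\ref{prop:ext} by induction on~$|G|$, since
groups of prime order have $z\le1$ by Lemma~\ref{lem:mean}.

For (b) we partition $G$ into sets $\Gamma A$ as in Lemma~\ref{lem:coset}. Let
$\ell_1,\ldots,\ell_r$ be the primes dividing $|G|$. For $g\in G$ let $g_i$ be
its $\ell_i$-part, and put
\[
  C_0=G,\qquad C_i=C_G(g_1,\ldots,g_i),\qquad I=\{i\mid C_i\ne C_{i-1}\}.
\]
All $g_j$ lie in all $C_i$. So $i\notin I$ if and only if $g_i\in Z(C_{i-1})$.
Put $x=\prod_{i\in I}g_i$, and let $A$ be generated by the Sylow
$\ell_i$-subgroups of the groups $Z(C_{i-1})$, for $i\notin I$. As the $C_i$ are
nested, their centres commute with each other, and they also commute with $x$.
Hence $\langle x\rangle A=\langle x\rangle\times A$ is abelian, with factors of
coprime orders. We have $g\in xA$ and $\omega(x)=|I|\le c(G)$.

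Let $\Gamma$ be the set of generators of $\langle x\rangle$, and let
$h\in\Gamma A$. The $\ell_i$-part of $h$ generates $\langle g_i\rangle$ if
$i\in I$, and lies in $Z(C_{i-1})$ if $i\notin I$. By induction on $i$, the
element $h$ therefore defines the same subgroups $C_i$ as $g$ does. So it
defines the same $I$, $\Gamma$ and $A$. This shows that the sets $\Gamma A$ form
a partition of $G$.

Now let $\psi$ be an $S$-character having no zero $g$ with
$\omega(g)\le c(G)+1$. By Lemma~\ref{lem:coset} its mean value on each
$\Gamma A$ is at least $1$. Its mean value on $G$ is~$1$, so equality holds
throughout, and $\psi=1_G$.

Finally, let $G\le\GL_N(K)$. A chain of centralisers in $G$ comes from an
increasing chain of subsets of $G$. The centralisers of these subsets in the
algebra of $N\times N$ matrices form a strictly decreasing chain of non-zero
subspaces. Thus $c(G)\le N^2-1$.
\end{proof}

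\section{Results}   \label{sec:res}

We can now complete the proofs of the remaining theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Choose $v\in X$ with $\|v\|\le1/20$ and $v_J>0$ for all admissible $J$. Let
$f$ be as in Proposition~\ref{prop:round}, and let $\psi$ be the corresponding
virtual character of $\fS_n$. Then $\psi$ is positive on $C_J$ for admissible
$J$, and zero on all other classes. By \eqref{eq:eps} we have $[\psi,1]=1$ and
$[\psi,\sgn]=0$. So $\psi$ is an $S$-character with the required support, and it
has mean value $1$ on both cosets of $\fA_n$.

In particular $\psi|_{\fA_n}$ is an $S$-character. It is non-trivial because
$\psi(1)=n!\,f_\emptyset>1$. The coefficients $f_J$ belonging to even classes
add up to $1/2$, and $f_\emptyset\ge2/5$. Hence for $\chi\in\Irr(\fA_n)$ we get
\begin{equation}   \label{eq:ord}
  [\psi|_{\fA_n},\chi]\ \ge\
  2\chi(1)\bigl(f_\emptyset-(\tfrac12-f_\emptyset)\bigr)\ >\ 0,
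\end{equation}
so the restriction is ordinary.

(b) Let $\psi$ be as in (a), with $k=\lfloor\kappa(n)\rfloor$. The group $G$ has
a chief factor isomorphic to $\fA_n^m$ for some $m\ge1$. Conjugation on this
factor gives a homomorphism
\[
  G\longrightarrow\operatorname{Aut}(\fA_n^m)=\fS_n\wr\fS_m
\]
whose image contains $\fA_n^m$. For $g=(g_1,\ldots,g_m;\tau)$ in the wreath
product put
\[
  \Psi(g)=\prod_\gamma\psi(g_\gamma),
\]
where $\gamma$ runs over the cycles of $\tau$ and $g_\gamma\in\fS_n$ is the
corresponding cycle product. This is tensor induction, which preserves virtual
characters \cite{GI}. Indeed, write $\psi$ as the difference of the characters
of modules $V_0$ and $V_1$, and let $\fS_m$ permute the factors of the graded
space $(V_0\oplus V_1)^{\otimes m}$ with the usual sign rule. Then $\Psi$ is the
character of the even part minus that of the odd part.

As $g$ runs over a coset of $\fA_n^m$, the $g_\gamma$ are independent, and each
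is uniformly distributed on a coset of $\fA_n$. So $\Psi$ has mean value $1$ on
each coset of $\fA_n^m$. Its pull-back to $G$ is therefore an $S$-character,
which is non-trivial since $\Psi(1)=\psi(1)^m>1$. If $\Psi(g)=0$, then
$\psi(g_\gamma)=0$ for some $\gamma$, so $\omega(g_\gamma)\ge k+1$. The order of
$g_\gamma$ divides that of $g$, and hence that of any preimage of $g$ in $G$.
Thus $z(G)\ge k+1>\kappa(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:main}, $z$ is unbounded on the class of all finite groups.
Suppose that $\cC$ omits some finite group. Then it omits all alternating groups
of large degree. By Theorem~\ref{thm:upper}(a) it suffices to bound $z(S)$ for
the non-abelian simple groups $S$ in $\cC$. By the classification, all but
finitely many of these are of Lie type. Their rank is bounded, because the Weyl
group of a classical group of large rank involves a large alternating group.
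The adjoint representation therefore embeds each of them into some $\GL_N(K)$
with $N$ bounded, and Theorem~\ref{thm:upper}(b) applies.
\end{proof}

All counterexamples found in \cite{BJM} are rational-valued, and the first
question there asks whether others exist. They do.

\begin{exmp}   \label{ex:irr}
Let $n\equiv1\pmod4$ be a large prime. Then the partition $(n)$ is admissible,
and in the proof of Theorem~\ref{thm:main}(a) we may choose $v$ with
$v_{(n)}\ge1/40$. The value of $\psi$ on the $n$-cycles is then at least
$n/40>\sqrt n$.

The irreducible character of $\fS_n$ labelled by the self-conjugate hook
restricts to $\fA_n$ as a sum $\chi'+\chi''$ of two irreducible characters. By
\cite[Thm~2.5.13]{JK} the difference $\chi'-\chi''$ takes the values
$\pm\sqrt n$ on the two classes of $n$-cycles and vanishes elsewhere. So
\[
  \psi|_{\fA_n}+\chi'-\chi''
\]
is an $S$-character with irrational values and with the same zeros as
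$\psi|_{\fA_n}$. By \eqref{eq:ord} it is ordinary.
\end{exmp}

The third question in \cite{BJM} asks whether a counterexample can have trivial
projection to a non-trivial factor group. Direct products show that it can, but
it also happens for almost simple groups.

\begin{exmp}   \label{ex:proj}
The $S$-character $\psi$ of $\fS_n$ constructed above has no zero of prime power
order. As $[\psi,\sgn]=0$, its projection to $\fS_n/\fA_n$ is trivial. In
contrast, the proof of Proposition~\ref{prop:ext} shows that for a non-trivial
$S$-character of any group $G$, the projection to $G/N$ and the restriction to
$N$ are never both trivial.
\end{exmp}

\section{Concluding remarks}

Theorem~\ref{thm:class} decides when a bound on $z$ exists in a class closed
under taking sections, but it does not give the size of $z(G)$ for individual
groups. The lower bound on $n$ in Theorem~\ref{thm:main} is effective but very
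large, and we do not claim that $\kappa(n)$ has the right order of magnitude.

\begin{qst}
  How fast does $z(\fA_n)$ grow with $n$?
\end{qst}

For simple groups of Lie type we have only proved a bound in terms of the rank.

\begin{qst}
  Is $z$ bounded by an absolute constant on the finite simple groups of Lie
  type?
\end{qst}

If so, then by Theorems~\ref{thm:main}(b) and~\ref{thm:upper}(a), $z$ would be
bounded on an arbitrary family of finite groups if and only if the alternating
composition factors in that family have bounded degree.

Finally, Serre \cite[Probl\`eme~4.4]{Se} also asks whether a non-trivial
$S$-character of a compact Lie group must have a zero at all. Our methods do not
settle this.

\end{document}
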